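\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CDL}{\mathsf{CDL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Par}{\mathop{\big\|}\limits}
\newcommand{\pt}[1]{\mathsf{#1}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\acall}{\mathit{call}}
\newcommand{\amark}{\mathit{mark}}
\newcommand{\areach}{\mathit{reach}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Completeness and Incompleteness of\\ Concurrent Dynamic Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study completeness of Furusawa and Struth's concurrent dynamic
  algebras relative to Peleg's multirelations. With one additional
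  axiom, these algebras derive every valid equation between modal
  terms. For general equations no recursively enumerable
  axiomatisation exists, even if only union, sequential and parallel
  composition and their two units are admitted. The equational theory
  of these operations is $\Pi^0_1$-complete over finite sets and
  $\Pi^1_2$-complete over countably infinite ones, where the Kleene
  star raises it to $\Pi^1_3$-complete. Over arbitrary sets it is
  $\Sigma^2_1$-hard. In particular, there is a star-free equation
  whose validity is equivalent to the continuum hypothesis.
\end{abstract}

\section{Introduction}

Peleg's concurrent dynamic logic ($\CDL$)~\cite{Peleg} adds a parallel
composition of programs to propositional dynamic logic ($\PDL$). A
program may then end in several states at once. It is interpreted by a
\emph{multirelation}, which relates states to sets of states. In a
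sequential composition, each state reached by the first program selects
one output of the second, and these outputs are joined. Parallel
branches that meet in a state must therefore continue in the same way.
For this reason, sequential composition is not associative.

Furusawa and Struth~\cite{FS15} have given this semantics an algebraic
form. Their main theorems state that multirelations form
\emph{ap-bi-Kleene algebras}, also called concurrent dynamic algebras,
and that the axioms of $\CDL$ are derivable in these. Later work has
added many sound laws and further
operations~\cite{FS16,FKST,FGSinner,FGSmodal}. It has left open how
much of the multirelational model any such axioms can capture. The
conclusion of~\cite{FS16} asks about axiomatisability and decidability,
and suggests that finite axiomatisability may fail, as it does for
representable relation algebras. We know of no subsequent answer.

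The nearest results are positive. Concurrent dynamic logics have
complete axiomatisations and are decidable~\cite{Peleg,Goldblatt}. For
binary relations, Sedl\'ar~\cite{Sedlar} has shown that Kleene algebra
with antidomain is complete and that its equational theory is
EXPTIME-complete. Undecidability arises there only with further
operations (cf.~\cite{Nakamura}). These results do not settle equations
between multirelations. A modal formula observes whether some output
lies within a given set, whereas an equation compares the outputs
themselves.

Our main contribution is a negative answer to both questions, together
with exact complexities over finite and countable sets. We call an
equation a \emph{trioid equation} if it uses only union, the two
compositions and their units. Our results are as follows.
\begin{itemize}
\item We strengthen the derivability theorem of~\cite{FS15} to a
  completeness theorem. After adding $1_\pi\cdot 0=1_\pi$, every valid
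  equation between modal terms is derivable (Theorem~\ref{T:modal}).
\item We show that no recursively enumerable set of sound axioms
  derives all valid trioid equations. Those valid over finite sets form
  a $\Pi^0_1$-complete set (Theorem~\ref{T:finite} and
  Corollary~\ref{C:noaxioms}).
\item We prove that over a countably infinite set the trioid theory and
  the star-free theory are $\Pi^1_2$-complete, and that the full
  equational theory is $\Pi^1_3$-complete (Theorem~\ref{T:countable}).
\item Finally, we prove that over arbitrary sets the trioid theory is
  $\Sigma^2_1$-hard. It is not definable in second-order arithmetic,
  and the validity of one trioid equation is equivalent to the
  continuum hypothesis (Theorem~\ref{T:all} and Corollary~\ref{C:CH}).
  We do not determine its exact degree.
\end{itemize}

The first result is an algebraic counterpart of the logical completeness
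theorems just mentioned. Its proof adapts the finite canonical models of
Kozen and Parikh~\cite{KP,Parikh}, and we claim no novelty for that
method. The other results come from one translation of colouring
problems into inequations. Quantification over colourings has been used
before to obtain undecidability, by Thomason~\cite{Thomason} for modal
frames and by Bienvenu et al.~\cite{BCLW} for query containment. Our
translation rests on two features of multirelations. Non-associativity
allows a term to test that two states are distinct. Combined with the
pigeonhole principle, it also allows a star-free term to require that
something eventually happens on an infinite path.

We work in ZFC. The axioms of concurrent dynamic algebra are listed in
Appendix~1, and two routine proofs are given in Appendix~2.

\section{Multirelations}

A \emph{multirelation} over a set $X$ is a subset of $X\times 2^X$, and
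$M(X)$ is the set of all of them. If $(c,B)\in R$, we call $B$ an
\emph{output} of $R$ at $c$. The operations are $R+S=R\cup S$,
$0=\emptyset$ and
\begin{align*}
  R\cdot S&=\textstyle\{(c,\bigcup_{e\in B}f(e))\mid (c,B)\in R
     \text{ and }(e,f(e))\in S\text{ for all }e\in B\},\\
  R\|S&=\{(c,A\cup B)\mid (c,A)\in R\text{ and }(c,B)\in S\},\\
  1_\sigma&=\{(c,\{c\})\mid c\in X\},\qquad
  1_\pi=\{(c,\emptyset)\mid c\in X\},\\
  a(R)&=\{(c,\{c\})\mid R\text{ has no output at }c\}.
\end{align*}
The star $R^\ast$ is the least fixpoint, and least pre-fixpoint, of
$T\mapsto 1_\sigma\cup R\cdot T$. Domain and diamonds are abbreviations:
$d(R)=a(a(R))$ and $\langle R\rangle P=d(R\cdot P)$.

\emph{Terms} are built from variables and these operations. \emph{Trioid
terms} use only $+$, $\cdot$, $\|$, $1_\sigma$ and $1_\pi$. Sequential
composition binds more tightly than $\|$, which binds more tightly than
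$+$. The inequation $t\le s$ stands for the equation $t+s=s$. An
equation is \emph{valid} if it holds in every $M(X)$.

Once a valuation is fixed, we identify terms with their values. An
\emph{execution} of a term at a point records the choices that witness
an output. For $r+r'$ it is an execution of one summand, and for $r\|r'$
an execution of both arguments. For $r\cdot r'$ it is an execution of
$r$, followed by exactly one execution of $r'$ at each point of its
output. For all other terms it is just an output.

\begin{example}\label{E:distinct}
  Let $R=\{(c,\{e,e'\})\}$, $S=\{(e,\{q\}),(e',\{q\})\}$ and
  $T=\{(q,\{1\}),(q,\{2\})\}$. In $(R\cdot S)\cdot T$, the factor $T$
  is executed once at $q$, so $\{1,2\}$ is not an output at $c$. In
  $R\cdot(S\cdot T)$ it is executed once on behalf of each element of
  $\{e,e'\}$. Hence $\{1,2\}$ is an output at $c$ if and only if
  $e\neq e'$.\qed
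\end{example}

\section{Completeness for Modal Equations}

This section treats \emph{modal equations}, which have the form
$d(s)=d(t)$. Boxes, diamonds and their boolean combinations are domain
elements, so all equations between them are covered.

We use the following facts from~\cite[Sections~8--11]{FS15}. Every
$M(X)$ is an ap-bi-Kleene algebra. In any such algebra $K$, the set
$d(K)$ is a boolean algebra under $+$, $\cdot$ and $a$, with greatest
element $1_\sigma=d(1_\pi)$. For $p,q\in d(K)$, the diamond
$\langle x\rangle p$ is isotone in $p$ and
\begin{gather*}
  \langle x+y\rangle p=\langle x\rangle p+\langle y\rangle p,\qquad
  \langle x\cdot y\rangle p=\langle x\rangle\langle y\rangle p,\qquad
  \langle x\|y\rangle p=\langle x\rangle p\cdot\langle y\rangle p,\\
  \langle q\rangle p=q\cdot p,\qquad
  p+\langle x\rangle\langle x^\ast\rangle p=\langle x^\ast\rangle p,\qquad
  p+\langle x\rangle q\le q\Rightarrow\langle x^\ast\rangle p\le q.
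\end{gather*}

One law is missing. The two-element boolean algebra, with both
compositions as meet and $x^\ast=1_\sigma=1_\pi$, is an ap-bi-Kleene
algebra that refutes the valid modal equation
$d(1_\pi\cdot 0)=d(1_\pi)$. We therefore add the valid law
$1_\pi\cdot 0=1_\pi$, which is noted in the conclusion of~\cite{FS15}.
It implies $\langle 1_\pi\rangle p=1_\sigma$ by isotonicity.

\begin{theorem}\label{T:modal}
  A modal equation is valid if and only if it holds in every
  ap-bi-Kleene algebra that satisfies $1_\pi\cdot 0=1_\pi$. If
  $d(s)=d(t)$ is not valid and $s,t$ have $n$ subterm occurrences in
  total, then it fails in some $M(X)$ with $|X|\le 2^n$.
\end{theorem}
\begin{proof}
  Suppose $d(s)\neq d(t)$ under a valuation in such an algebra $K$. It
  suffices to refute the equation in an $M(X)$ of the stated size.
  Assign an element $p\in d(K)$ to each subterm occurrence, from the top
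  down. Both $s$ and $t$ receive $1_\sigma$. If $r+r'$ or $r\|r'$
  receives $p$, so do $r$ and $r'$. If $r\cdot r'$ receives $p$, then
  $r'$ receives $p$ and $r$ receives $\langle r'\rangle p$. If $r^\ast$
  receives $p$, then $r$ receives $\langle r^\ast\rangle p$. The
  argument of $a(r)$ receives $1_\sigma$.

  Let $B$ be the boolean subalgebra of $d(K)$ generated by the elements
  $\langle r\rangle p$, where $r$ receives $p$. It contains all assigned
  elements, and its set $X$ of atoms has at most $2^n$ members. Identify
  elements of $B$ with subsets of $X$ and with subidentities in $M(X)$.
  Interpret each variable $x$ in $M(X)$ by
  \begin{equation*}
    \{(\alpha,A)\in X\times B\mid \alpha\cdot\langle x\rangle A\neq 0\},
  \end{equation*}
  and write $\langle r\rangle'$ for diamonds in $M(X)$. We show by
  induction that if $r$ receives $p$, then
  \begin{equation*}
    \text{(i) }\langle r\rangle q\le\langle r\rangle' q
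    \text{ for all }q\in B,\qquad
    \text{(ii) }\langle r\rangle' p\le\langle r\rangle p.
  \end{equation*}
  For a variable $x$, every atom that meets $\langle x\rangle q$ lies
  below $\langle x\rangle'q$, which gives (i). An atom below
  $\langle x\rangle'p$ meets $\langle x\rangle A$ for some $A\le p$. It
  thus meets $\langle x\rangle p\in B$ and lies below it, which gives
  (ii). The cases of constants, $+$ and $\|$ are immediate. For $a(r)$,
  the hypotheses show that $d(r)$ has the same value in both algebras,
  hence so has $a(r)$. For products,
  \begin{gather*}
    \langle r_1\rangle\langle r_2\rangle q
    \le\langle r_1\rangle\langle r_2\rangle' q
    \le\langle r_1\rangle'\langle r_2\rangle' q,\\
    \langle r_1\rangle'\langle r_2\rangle' p
    \le\langle r_1\rangle'\langle r_2\rangle p
    \le\langle r_1\rangle\langle r_2\rangle p.
  \end{gather*}
  For $r^\ast$, put $q'=\langle r^\ast\rangle'q$ and
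  $p'=\langle r^\ast\rangle p$. Then
  $q+\langle r\rangle q'\le q+\langle r\rangle'q'=q'$ and
  $p+\langle r\rangle'p'\le p+\langle r\rangle p'=p'$. Star induction in
  $K$ yields (i), and star induction in $M(X)$ yields (ii).

  Taking $p=q=1_\sigma$ shows that $d(s)$ and $d(t)$ keep their distinct
  values in $M(X)$.
\end{proof}

Modal equations are thus finitely axiomatised and decidable. The rest of
this article shows that both properties fail for general equations.

\section{Colouring Problems}

This section introduces the problems that we translate into inequations.
A \emph{vocabulary} consists of finitely many unary function symbols,
called \emph{pointers}, and finitely many unary predicates, divided into
\emph{labels} and \emph{colours}. It always contains pointers $\pt f$,
$\pt b$, $\pt o$, $\pt g$, a label $S$ and colours $G$, $Z$. A
\emph{structure} is a set $D$ with total functions for the pointers and
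subsets for the labels. A \emph{colouring} of $D$ provides subsets for
the colours.

For a word $w=\pt p_1\cdots\pt p_n$ of pointers we write $wc$ for
$\pt p_1(\cdots\pt p_n(c))$. The \emph{atoms} in the variable $c$ are
the \emph{literals} $U(wc)$ and $\neg U(wc)$, for predicates $U$, and
the \emph{inequalities} $uc\neq vc$. A \emph{local formula} is built
from atoms by $\wedge$ and $\vee$. We use implications as shorthand when
the premise is a conjunction of literals and equalities.

A \emph{tape} in $D$ is a sequence $c_j=\pt f^jc_0$, $j\in\N$, such that
\begin{equation*}
  S(c_0),\qquad \neg S(c_{j+1}),\qquad \pt bc_{j+1}=c_j,\qquad
  \pt oc_j=c_0
\end{equation*}
for all $j$. Its points are distinct, because $c_j$ first reaches $S$
after $j$ applications of $\pt b$. Distinct tapes are disjoint because
of $\pt o$.

A \emph{solution} of a local formula $\varphi$ on $D$ is a colouring
such that $\varphi$ holds at every point and every tape meets $G$.

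A set is \emph{grounded} for a function $g$ if it contains no infinite
sequence with $g(c_j)=c_{j+1}$ for all $j$, and none with
$g(c_{j+1})=c_j$ for all $j$. A solution is \emph{grounded} if $Z$ is
grounded for $\pt g$. The \emph{orbit} of $c$ under $g$ is
$\{g^j(c)\mid j\in\N\}$.

\section{Terms for Colouring Problems}

Fix a local formula $\varphi$. We construct an inequation $t\le s$ in
two versions. The \emph{plain} one concerns solutions and the
\emph{starred} one grounded solutions. The plain version omits
clause~(\ref{E:reach}), the atom $\areach$ and the route $R_\ast$ below,
and is a trioid inequation.

First we add a pointer $\pt k$, colours $P_1$, $P_2$, $N$ and three
\emph{special atoms} $\acall$, $\amark$ and $\areach$. The special atoms
have no meaning in structures; they acquire one from $s$. Let $\exit$
abbreviate
\begin{equation*}
  G(c)\vee S(\pt fc)\vee \pt{bf}c\neq c\vee \pt{of}c\neq\pt oc
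  \vee\pt{ok}c\neq\pt oc,
\end{equation*}
and let $\psi$ be the conjunction of $\varphi$ with the clauses
\begin{align}
  S(c)&\to \pt oc\neq c\vee\exit\vee(P_1(c)\wedge\acall),\label{E:root}\\
  P_1(c)&\to\exit\vee\big((S(c)\vee N(c))\wedge
     (P_1(\pt fc)\vee(\amark\wedge P_2(\pt fc)))\big),\label{E:p1}\\
  P_2(c)&\to\exit\vee\amark\vee(N(c)\wedge P_2(\pt fc)),\label{E:p2}\\
  Z(c)&\to\areach.\label{E:reach}
\end{align}
The first three clauses describe a search along a tape, which ends at an
exit or at the second marked point. The points it passes are put into
$N$. The atom $\acall$ will demand a point outside $N$, and this will
force the search to end.

Let $\Theta$ be the set of atoms of $\psi$. A set $K\subseteq\Theta$
\emph{suffices} if $\psi$ becomes true when precisely the atoms in $K$
are declared true. Supersets of sufficient sets suffice, and so does
$\Theta$. Let $W$ be the set of all suffixes of the words in $\psi$,
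including the empty word $\varepsilon$. It contains $\pt k$ and
$\pt{ok}$.

Each $\theta\in\Theta$ has a variable $z_\theta$, and each inequality
has a second variable $z'_\theta$. We write $\mathcal Z_\theta$ for the
set of variables of $\theta$ and $\mathcal Z$ for the union of these
sets. Each label $U$ has variables $l_U^+$ and $l_U^-$, and each pointer
$\pt p$, including $\pt k$, has a variable $m_{\pt p}$. These are the
\emph{task variables}. The remaining variables are $x$, $y$, $y'$, one
$x_{\pt p}$ for each pointer and one $r_{\pt p}$ for each pointer other
than $\pt k$. We put $r_{\pt k}=y\cdot y'$.

We abbreviate $\hat r=r+1_\pi$; this term may execute $r$ or discard the
current branch. The \emph{routes} are
\begin{equation*}
  R_\varepsilon=1_\sigma,\qquad R_{\pt pw}=\hat r_{\pt p}\cdot R_w,\qquad
  R_\ast=(1_\sigma\|\hat r_{\pt g})^\ast.
\end{equation*}
Routes run against the pointers: $R_w$ is meant to lead from $wc$ to
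$c$. Literals and two of the special atoms have a \emph{condition} and a
route $R_\theta$.
\begin{equation*}
  \begin{array}{l|cccc}
    \theta & U(wc) & \neg U(wc) & \acall & \areach\\ \hline
    \text{condition} & U & \neg U & \neg N & \neg Z\\
    R_\theta & R_w & R_w & R_{\pt k} & R_\ast
  \end{array}
\end{equation*}
For a predicate $U$, let $s_U^+$ be the parallel composition of the
terms $R_\theta\cdot\hat z_\theta$ for all $\theta$ with condition $U$,
and of $\hat l_U^+$ if $U$ is a label. Define $s_U^-$ likewise from
$\neg U$ and $\hat l_U^-$. Empty parallel compositions are $1_\pi$. Let
$\Omega$ be the parallel composition of the terms
$R\cdot\big(\Par_{z\in\mathcal Z}\hat z\big)$, where $R$ ranges over
$R_\ast$ and all $R_w$ with $w\in W$. Put
\begin{align*}
  s_1&=\sum_{K\text{ suffices}}\ \Par_{\theta\notin K}\
       \Par_{z\in\mathcal Z_\theta}\hat z, &
  s_2&=\Par_{U}(s_U^++s_U^-),\\
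  s_3&=\Par_{\theta=(uc\neq vc)}(R_u\|R_v)\cdot(\hat z_\theta+\hat z'_\theta), &
  s_4&=(\hat r_{\pt o}\cdot\hat y)\cdot(\hat y'\cdot\hat z_{\amark}),\\
  s_5&=\Par_{\pt p}(\hat m_{\pt p}+\Omega).
\end{align*}
Finally,
\begin{align*}
  t&=x\cdot\Big(\big(\Par_{z\in\mathcal Z}z\big)\,\big\|\,
       \big(\Par_{U\text{ label}}(l_U^++l_U^-)\big)\Big)\ \Big\|\
     \Big(\Par_{\pt p}(x_{\pt p}\cdot r_{\pt p})\cdot m_{\pt p}\Big),\\
  s&=\Big(x\,\big\|\,\Par_{\pt p}(x_{\pt p}\,\|\,x_{\pt p}\cdot r_{\pt p})\Big)
     \cdot(s_1\|s_2\|s_3\|s_4\|s_5).
\end{align*}

Intuitively, $t$ lays out a structure and sets tasks at its points. To
produce the same output, $s$ must perform all of them. In $s_1$, a point
selects a sufficient set of atoms and performs its own tasks for the
other atoms. The remaining tasks must be performed by branches that
arrive along routes. The term $s_2$ selects the colours, and $s_3$ tests
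inequalities as in Example~\ref{E:distinct}. The term $s_5$ takes care
of pointers that $t$ leaves undefined.

\section{From Solutions to Inequations}

This section deals with arbitrary valuations. Nothing may be assumed
about them beyond what an execution of $t$ provides.

\begin{proposition}\label{P:valid}
  If $\varphi$ has a solution on every structure of cardinality at most
  $|X|$, then the plain inequation holds in $M(X)$. The same is true of
  grounded solutions and the starred inequation.
\end{proposition}
\begin{proof}
  Fix a valuation and an execution of $t$ at $c_\ast$ with output $A$.

  \medskip\noindent\emph{The structure.}
  The execution selects outputs $D_0$ of $x$ and $D_{\pt p}$ of
  $x_{\pt p}$ at $c_\ast$, and an output $O_{\pt p}(e)$ of $r_{\pt p}$
  at each $e\in D_{\pt p}$. Put $O_{\pt p}(e)=\emptyset$ for all other
  $e$, and $E_{\pt p}=\bigcup_eO_{\pt p}(e)$. At each $c\in D_0$ it
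  selects one output of each $z\in\mathcal Z$ and, for each label $U$,
  one output of either $l_U^+$ or $l_U^-$. At each $c\in E_{\pt p}$ it
  selects one output of $m_{\pt p}$. We call these outputs of task
  variables the \emph{tasks} at $c$. Their union is $A$.

  Let $D$ be the union of $D_0$ and all $D_{\pt p}$ and $E_{\pt p}$. It
  is an output at $c_\ast$ of the first factor of $s$. For
  $c\in E_{\pt p}$ choose $\pt pc$ such that $c\in O_{\pt p}(\pt pc)$.
  Otherwise put $\pt pc=c$. A label $U$ holds at $c$ if $c$ has an
  $l_U^+$-task. Take a solution of $\varphi$ on this structure, grounded
  in the starred case.

  Since $r_{\pt k}=y\cdot y'$, for $q\in D_{\pt k}$ we have
  $O_{\pt k}(q)=\bigcup_{h\in Y(q)}Y'(q,h)$, where $Y(q)$ is an output
  of $y$ at $q$ and $Y'(q,h)$ is an output of $y'$ at $h$. For
  $c\in E_{\pt k}$ choose a \emph{hub} $H(c)\in Y(\pt kc)$ such that $c$
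  belongs to $Y'_c=Y'(\pt kc,H(c))$.

  Define $O_\varepsilon(e)=\{e\}$ and
  $O_{\pt pw}(e)=\bigcup_{e'\in O_{\pt p}(e)}O_w(e')$. Then $O_w(e)$ is
  an output of $R_w$ at $e$, and
  \begin{equation}\label{E:route}
    c\in O_w(wc)\quad\text{if $vc\in E_{\pt p}$ for every suffix
      $\pt pv$ of $w$.}
  \end{equation}
  Call $c$ \emph{complete} if $vc\in E_{\pt p}$ whenever $\pt pv\in W$.

  \medskip\noindent\emph{The additional colours.}
  Call $c_0$ a \emph{root} if $S(c_0)$ and $\pt oc_0=c_0$. For a root,
  put $c_j=\pt f^jc_0$ and let $n$ be least such that
  \begin{enumerate}
  \item[(a)] $c_n$ is incomplete or satisfies $\exit$, or
  \item[(b)] (a) fails, and $H(c_n)\neq H(c_0)$ or $\pt kc_n=\pt kc_i$
    for some $i<n$.
  \end{enumerate}
  Such an $n$ exists. If (a) never held, the $c_j$ would form a tape
  that avoids $G$. As $\exit$ fails at $c_0,\dots,c_{n-1}$, the points
  $c_0,\dots,c_n$ are distinct, only $c_0$ lies in $S$, and $\pt o$ maps
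  them all to $c_0$. These segments are therefore disjoint for distinct
  roots. For $j<n$, and also for $j=n$ in case (b), the point $c_j$ is
  complete and violates $\exit$. Hence
  \begin{equation}\label{E:native}
    \pt{ok}c_j=c_0,\qquad \pt kc_j\in O_{\pt o}(c_0),\qquad
    H(c_j)\in Y(\pt kc_j).
  \end{equation}

  Put $c_1,\dots,c_{n-1}$ into $N$. In case (a), put $c_0,\dots,c_n$
  into $P_1$. In case (b) we have $n\ge1$. Let $i=0$ if
  $H(c_n)\neq H(c_0)$, and otherwise take $i<n$ with
  $\pt kc_i=\pt kc_n$. Put $c_0,\dots,c_i$ into $P_1$ and
  $c_{i+1},\dots,c_n$ into $P_2$. This is done for every root, and no
  other points receive these colours.

  \medskip\noindent\emph{The execution.}
  We now execute $s_1\|\cdots\|s_5$ at each point of $D$. Whenever a
  branch arrives at $\hat z$ at a point $c$, for a task variable $z$, it
  outputs the $z$-task at $c$ if there is one, and $\emptyset$
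  otherwise. Every branch ends in this way or in $1_\pi$, so the total
  output is contained in $A$. We must ensure that every task is output.
  Unless stated otherwise, routes $R_w$ use the outputs $O_w$, and
  $R_\ast$ uses the outputs constructed below.

  In $s_2$, a point selects $s_U^+$ if it satisfies $U$ and $s_U^-$ if
  not. This performs all label tasks. In $s_5$, a point selects
  $\hat m_{\pt p}$ if it lies in $E_{\pt p}$ and $\Omega$ if not. This
  performs all $m_{\pt p}$-tasks. In the factor of $s_3$ for
  $\theta=(uc\neq vc)$, a point $e$ moves to $O_u(e)\cup O_v(e)$. At a
  point $c$ of this set it selects $\hat z_\theta$ if $uc=e$, and
  $\hat z'_\theta$ otherwise.

  Say that $\theta$ is \emph{supplied} at $c$ if, for each
  $z\in\mathcal Z_\theta$, some branch of $s_2,\dots,s_5$ arrives at
  $\hat z$ at $c$. It remains to show that the atoms supplied at each
  point suffice. Each point can then select the corresponding summand of
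  $s_1$, which performs its remaining tasks.

  If $c$ is incomplete, take a shortest $\pt pw\in W$ with
  $wc\notin E_{\pt p}$. Then $wc$ executes $\Omega$, and
  $c\in O_w(wc)$ by~(\ref{E:route}). So all atoms are supplied at $c$.
  If $c$ is complete, then by~(\ref{E:route}) every literal and every
  inequality that is true at $c$ is supplied there. A literal with word
  $w$ is supplied from $wc$. For an inequality, $uc$ provides
  $z_\theta$ and $vc$ provides $z'_\theta$. This takes care of
  $\varphi$, and we turn to the special atoms.

  \medskip\noindent\emph{The atom $\areach$.}
  Call $c$ a child of $e$ if $c\in Z\cap E_{\pt g}$ and $\pt gc=e$. By
  groundedness, there is no infinite chain of children; in particular
  no point is its own child. By well-founded induction, $R_\ast$ has an
  output at each $e\in D$ that contains $e$ and all its descendants.
  Indeed, $1_\sigma\|\hat r_{\pt g}$ has the output
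  $\{e\}\cup O_{\pt g}(e)$. Continue with the inductive outputs at the
  children of $e$ and with $1_\sigma$ at the other points. Given
  $c\in Z$, groundedness also yields a first point $e$ in the orbit of
  $c$ with $e\notin Z\cap E_{\pt g}$. Then $c$ is $e$ or a descendant of
  $e$. So $e$ supplies $\areach$ at $c$, through $s_Z^-$ if $e\notin Z$
  and through $\Omega$ if $e\notin E_{\pt g}$.

  \medskip\noindent\emph{The atom $\amark$.}
  Let $c_0$ be a root in case (b). By~(\ref{E:native}), the term
  $\hat r_{\pt o}\cdot\hat y$ has an output at $c_0$ that contains
  $H(c_i)$ and $H(c_n)$. Let $\hat y'$ output $Y'_{c_i}$ at $H(c_i)$,
  $Y'_{c_n}$ at $H(c_n)$, and $\emptyset$ elsewhere. This is consistent:
  if the two hubs coincide, then $\pt kc_i=\pt kc_n$ by the choice of
  $i$, so $Y'_{c_i}=Y'_{c_n}$. Thus $s_4$ supplies $\amark$ at $c_i$ and
  $c_n$. At all other points, $s_4$ outputs $\emptyset$.

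  \medskip\noindent\emph{The atom $\acall$.}
  Let $c_0$ be a root with $n\ge1$. By minimality of $n$, the $n$ points
  $\pt kc_0,\dots,\pt kc_{n-1}$ are distinct, and $H(c_j)=H(c_0)$ for
  $j<n$. By~(\ref{E:native}), $\pt o$ maps these points to $c_0$. But
  only $n-1$ points of $N$ are mapped to $c_0$. So some $q=\pt kc_j$
  lies outside $N$, and $H(c_0)\in Y(q)$. Replacing $Y'(q,H(c_0))$ by
  $Y'_{c_0}$ gives an output of $R_{\pt k}$ at $q$ that contains $c_0$.
  Let $q$ use it in the factor $R_{\pt k}\cdot\hat z_{\acall}$ of
  $s_N^-$. This supplies $\acall$ at $c_0$. No other root needs $q$,
  since $\pt oq=c_0$.

  \medskip
  We can now check the clauses at complete points.
  Clause~(\ref{E:root}) is met by $\neg S(c)$ or $\pt oc\neq c$ at
  non-roots, by $\exit$ at roots with $n=0$, and by $P_1$ and $\acall$
  at the other roots. Clauses~(\ref{E:p1}) and~(\ref{E:p2}) are met
  along each segment by construction, with $\exit$ at $c_n$ in case (a)
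  and with $\amark$ at $c_i$ and $c_n$ in case (b). Elsewhere their
  premises are false. Clause~(\ref{E:reach}) is met because $\areach$ is
  supplied on $Z$. Hence $(c_\ast,A)\in s$.
\end{proof}

\section{From Inequations to Solutions}

For the converse we choose the valuation. All points of a tape now share
one hub, and the first point of the tape has no access to it. The
pigeonhole argument for $\acall$ then fails, because the tape is
infinite.

\begin{proposition}\label{P:refute}
  There is a number $n$, depending only on $\varphi$, such that the
  following holds for every structure $D$ and every set $X$ with
  $|X|\ge 1+n\cdot|D|$.
  \begin{enumerate}
  \item If the plain inequation holds in $M(X)$, then $\varphi$ has a
    solution on $D$.
  \item If the starred inequation holds in $M(X)$ and all orbits of
    $\pt g$ are finite, then $\varphi$ has a grounded solution on $D$.
  \end{enumerate}
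\end{proposition}
\begin{proof}
  Put $\pt kc=\pt fc$ on tapes and $\pt kc=c$ elsewhere. Take one new
  point for each tape and one for each point outside the tapes, and let
  $H(c)$ be the new point belonging to $c\in D$. Take a further point
  $c_\ast$, and a point $(c,z)$ for each $c\in D$ and each task variable
  $z$. For suitable $n$ we may assume that $X$ contains $D$ and all
  these points. With $c$ ranging over $D$, define
  \begin{gather*}
    x=x_{\pt p}=\{(c_\ast,D)\},\qquad
    r_{\pt p}=\{(c,\pt p^{-1}(c))\}\quad(\pt p\neq\pt k),\\
    y'=\{(H(c),\{c\})\},\qquad z=\{(c,\{(c,z)\})\}
  \end{gather*}
  for task variables $z$, except that $l_U^+$ is restricted to $c\in U$
  and $l_U^-$ to $c\notin U$. The only output of $y$ at $c$ is
  $\emptyset$ if $c$ is the first point of a tape, and $\{H(c)\}$
  otherwise. Let $A$ be the union of all outputs of task variables.

  The term $r_{\pt p}$ has the output $\pt p^{-1}(c)$ at each $c\in D$,
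  also for $\pt p=\pt k$. Hence $(c_\ast,A)\in t$. By assumption, $s$
  has an execution at $c_\ast$ with output $A$. Its first factor outputs
  $D$, so $s_1\|\cdots\|s_5$ is executed exactly once at each point of
  $D$.

  A point $(c,z)\in A$ can only be produced by executing $z$ at $c$.
  Thus every $c$ selects $\hat m_{\pt p}$ for each $\pt p$, and $\Omega$
  is never executed. Likewise, for a label $U$, the point $c$ selects
  $s_U^+$ if and only if $U(c)$. Define each colour $U$ as the set of
  points that select $s_U^+$. Let $K(c)$ be the sufficient set selected
  by $c$ in $s_1$. If $\theta\in K(c)$ and $z\in\mathcal Z_\theta$, then
  $(c,z)$ must be produced by $s_2$, $s_3$ or $s_4$. This has four
  consequences.
  \begin{enumerate}
  \item[(i)] \emph{Literals in $K(c)$, and inequalities in $K(c)$
      without $\pt k$, are true at $c$.} If $w$ does not contain
    $\pt k$, then every output of $R_w$ at $e$ lies in $w^{-1}(e)$. This
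    settles literals. For $\theta=(uc\neq vc)$, only $uc$ and $vc$ can
    reach $c$ in $s_3$. Each of them executes
    $\hat z_\theta+\hat z'_\theta$ at most once at $c$, so two distinct
    points are needed.
  \item[(ii)] \emph{The atom $\pt{ok}c\neq\pt oc$ is not in $K(c)$.} The
    term $r_{\pt k}$ leads from $e$ to $c$ only if $H(e)=H(c)$, and then
    $\pt oe=\pt oc$. So only $\pt oc$ can reach $c$ along $R_{\pt{ok}}$
    or $R_{\pt o}$.
  \item[(iii)] \emph{If $c_0,c_1,\dots$ is a tape and
      $\acall\in K(c_0)$, then $c_j\notin N$ for some $j\ge1$.} Only the
    points $c_j$ with $j\ge 1$ reach $c_0$ along $R_{\pt k}$.
  \item[(iv)] \emph{At most one point $c$ of a tape has
      $\amark\in K(c)$.} The term $\hat r_{\pt o}\cdot\hat y$ reaches
    the hub of the tape only from its first point. So $s_4$ executes
    $y'$ at most once at that hub, and the output is a singleton.
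  \end{enumerate}
  By (i), $\varphi$ holds at every point. Suppose that a tape
  $c_0,c_1,\dots$ avoids $G$. By (i) and (ii), no disjunct of $\exit$
  belongs to any $K(c_j)$. Clause~(\ref{E:root}) therefore gives
  $P_1(c_0)$ and $\acall\in K(c_0)$. By induction, using~(\ref{E:p1}),
  (\ref{E:p2}) and (iv), each $c_j$ either lies in $P_1$, or lies in
  $P_2$ and has $\amark\in K(c_i)$ for some $i<j$. In the second case
  $\amark\notin K(c_j)$. In both cases the clauses give $N(c_j)$ for
  $j\ge1$. This contradicts (iii), and proves part 1.

  For part 2, we claim that every output $T$ of $R_\ast$ at a point
  $e\in D$ has two properties. First, $T\subseteq D$ and $e$ lies in the
  orbit of every point of $T$. Second, $T$ contains only finitely many
  members of any sequence of distinct points with $\pt gc_{j+1}=c_j$.

  We use fixpoint induction. Either $T=\{e\}$, or
  $T=\bigcup_{e'\in B}T_{e'}$, where
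  $B\subseteq\{e\}\cup\pt g^{-1}(e)$ and each $T_{e'}$ has both
  properties at $e'$. The first property for $T$ is clear. For the
  second, let $V$ consist of the $c_j$ and the orbit of $c_0$. Only
  points $e'\in B\cap V$ can contribute members of the sequence. This
  set is finite, since the orbit is finite and $\pt g$ maps at most one
  $c_{j+1}$ to $e$. The claim follows.

  By~(\ref{E:reach}), each point of $Z$ lies in the output of $R_\ast$
  selected by some $e\notin Z$. By the first property, the orbit of each
  point of $Z$ leaves $Z$. In particular, $Z$ contains no cycle. A
  sequence in $Z$ with $\pt gc_{j+1}=c_j$ would thus consist of distinct
  points. It would be covered by the outputs selected at the finitely
  many points in the orbit of $c_0$, against the second property. So $Z$
  is grounded.
\end{proof}

\section{Automata and Stream Systems}

This section uses colouring problems to impose computable constraints on
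families of infinite binary sequences.

An \emph{automaton} of arity $k\ge1$ reads an input
$(\xi^l,\eta^l)_{0\le l\le k}$ of pairs of sequences in $2^\omega$. It
has finitely many states and read-only heads $1,\dots,m$. Head $\nu$
scans the pair numbered $\tau(\nu)$, where $\tau(1)=0$. At position $j$
it sees the two bits at $j$ and whether $j=0$. The automaton starts in
state $q_0$ with all heads at $0$. In each step it deterministically
changes state and moves each head by $-1$, $0$ or $1$, staying within
$\N$. It \emph{rejects} if it reaches the state $q_{\mathrm{rej}}$.

Two spare heads can serve as counters, and two counters simulate a
Turing machine~\cite{Minsky}. Hence every effectively open set of inputs
is the set rejected by some automaton, which can be computed from an
index of the set.

A \emph{stream system} consists of a set $I$, maps
$e_1,\dots,e_k:I\to I$ and sequences $\xi_i\in2^\omega$ for $i\in I$. We
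put $e_0=\mathrm{id}$. A \emph{solution} for an automaton $\mathcal A$
is a family of sequences $\eta_i\neq0^\omega$ such that $\mathcal A$
rejects none of the inputs $(\xi_{e_li},\eta_{e_li})_{0\le l\le k}$,
$i\in I$. It is \emph{grounded} if $\{i\mid\eta_i(0)=1\}$ is grounded
for $e_1$.

We associate a local formula $\varphi_{\mathcal A}$ with $\mathcal A$.
Besides the symbols present in every vocabulary, it has pointers
$\pt e_1,\dots,\pt e_k$, $\pt h_1,\dots,\pt h_m$ and $\pt n$, a label
$L$ and a colour $C_q$ for each state. We identify $\pt e_1$ with
$\pt g$ and let $\pt e_0$ be the empty word. The predicates $L$ and $G$
carry the bits of $\xi$ and $\eta$. A point represents a configuration
through its head pointers $\pt h_\nu$, and $\pt n$ leads to the next
configuration.

For a tuple $\sigma$ of observations of the heads, let
$\mathit{read}_\sigma$ be the conjunction of the literals in $S$, $L$
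and $G$ at the points $\pt h_\nu c$ that describes $\sigma$. Put
\begin{gather*}
  \mathit{move}^{0}_\nu=(\pt h_\nu\pt nc=\pt h_\nu c),\qquad
  \mathit{move}^{-1}_\nu=(\pt h_\nu\pt nc=\pt{bh}_\nu c),\\
  \mathit{move}^{1}_\nu=(\pt h_\nu\pt nc=\pt{fh}_\nu c)\wedge
     (\pt{bfh}_\nu c=\pt h_\nu c)\wedge\neg S(\pt{fh}_\nu c).
\end{gather*}
Then $\varphi_{\mathcal A}$ is the conjunction of
\begin{gather}
  \textstyle\bigwedge_\nu\big(S(\pt h_\nu c)\wedge
    \pt h_\nu c=\pt e_{\tau(\nu)}\pt h_1c\big)\to C_{q_0}(c),\label{E:init}\\
  \textstyle C_q(c)\wedge\mathit{read}_\sigma\wedge
    \bigwedge_\nu\mathit{move}^{\delta_\nu}_\nu\to C_{q'}(\pt nc),\label{E:step}\\
  \neg C_{q_{\mathrm{rej}}}(c),\label{E:norej}\\
  S(c)\wedge G(c)\to Z(c),\label{E:z}
\end{gather}
with one clause~(\ref{E:step}) for each transition from $q$ to $q'$ on
$\sigma$ with moves $\delta_\nu$. Equalities occur only in premises, so
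this is a local formula.

\begin{lemma}\label{L:streams}~
  \begin{enumerate}
  \item For every structure $D$ there is a stream system on $D$ each of
    whose solutions yields a solution of $\varphi_{\mathcal A}$ on $D$.
  \item For every stream system on $I$ there is a structure of
    cardinality at most $\max(|I|,\aleph_0)$ on which each solution of
    $\varphi_{\mathcal A}$ yields a solution of the system. The orbits
    of $\pt g$ are finite if those of $e_1$ are.
  \end{enumerate}
  In both parts, grounded solutions yield grounded solutions.
\end{lemma}
\begin{proof}
  For part 1, let $e_l=\pt e_l$, and let $\xi_i(j)=1$ if and only if
  $L(\pt f^ji)$. Take a solution $(\eta_i)$. Call $\pt f^ji$ the
  \emph{$j$th cell of $i$} if $S(i)$ holds and, for all $j'<j$,
  \begin{equation*}
    \neg S(\pt f^{j'+1}i),\qquad \pt{bf}^{j'+1}i=\pt f^{j'}i.
  \end{equation*}
  A point is a cell for at most one pair $(i,j)$, which is found by
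  following $\pt b$ to the first point in $S$. Let $G$ consist of the
  cells with $\eta_i(j)=1$. Every tape meets $G$, as all its points are
  cells and no $\eta_i$ is $0^\omega$. Put $Z=S\cap G$. This is a subset
  of $\{i\mid\eta_i(0)=1\}$, so groundedness is preserved.

  Let the $C_q$ be the least sets closed under~(\ref{E:init})
  and~(\ref{E:step}). By induction, if $C_q(c)$ holds, then for some $i$
  the run on the input of $i$ reaches state $q$ with head positions
  $j_\nu$, where $\pt h_\nu c$ is the $j_\nu$th cell of
  $e_{\tau(\nu)}i$. In the base case take $i=\pt h_1c$. In the step,
  $\mathit{read}_\sigma$ gives the actual observations, and the
  $\mathit{move}$ formulas lead to the correct cells. No run rejects, so
  (\ref{E:norej}) holds.

  For part 2, take the points $(i,j)\in I\times\N$ and the points
  $(i,\rho)$, where $i\in I$ and $\rho$ is a nonempty finite list of
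  tuples in $\N^m$. Put $S=I\times\{0\}$, $L=\{(i,j)\mid\xi_i(j)=1\}$
  and
  \begin{gather*}
    \pt f(i,j)=(i,j+1),\qquad \pt b(i,j+1)=(i,j),\qquad
    \pt o(i,j)=(i,0),\\
    \pt e_l(i,j)=(e_li,0)\quad(l\ge1),\qquad
    \pt h_\nu(i,\rho)=(e_{\tau(\nu)}i,j_\nu),
  \end{gather*}
  where $(j_1,\dots,j_m)$ is the first tuple of $\rho$. The pointer
  $\pt n$ deletes the first tuple of a list of length at least two. In
  all remaining cases, pointers fix their arguments.

  Given a solution of $\varphi_{\mathcal A}$, let $\eta_i(j)=1$ if and
  only if $G(i,j)$. Then $\eta_i\neq0^\omega$, since $\{i\}\times\N$ is
  a tape. Suppose that the run on the input of $i$ rejects, and let
  $\rho$ list its head positions. Then (\ref{E:init}) and~(\ref{E:step})
  colour $(i,\rho),\pt n(i,\rho),\dots$ with the states of this run,
  which violates~(\ref{E:norej}). Groundedness transfers
  by~(\ref{E:z}).
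\end{proof}

Write $\mathcal E_{\mathcal A}$ and $\mathcal E^\ast_{\mathcal A}$ for
the plain and starred inequations of $\varphi_{\mathcal A}$. Both are
computable from $\mathcal A$. Propositions~\ref{P:valid}
and~\ref{P:refute} and Lemma~\ref{L:streams} combine into the following
statement, from which all our lower bounds derive.

\begin{theorem}\label{T:streams}
  Let $\mathcal A$ be an automaton.
  \begin{enumerate}
  \item If every stream system of cardinality at most $|X|$ has a
    solution, then $\mathcal E_{\mathcal A}$ holds in $M(X)$. If every
    such system has a grounded solution, then
    $\mathcal E^\ast_{\mathcal A}$ holds in $M(X)$.
  \item Let $X$ be infinite and $|I|\le|X|$. If a stream system on $I$
    has no solution, then $\mathcal E_{\mathcal A}$ fails in $M(X)$. If
    it has no grounded solution and the orbits of $e_1$ are finite, then
    $\mathcal E^\ast_{\mathcal A}$ fails in $M(X)$.
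  \end{enumerate}
\end{theorem}

\section{Multirelations over Finite Sets}

The first application needs neither the inputs of the automaton nor the
condition on tapes. Hardness always refers to many-one reductions.

\begin{theorem}\label{T:finite}
  Let $\mathcal C$ be a class of sets that contains an infinite set or
  arbitrarily large finite sets. The set of trioid equations that hold
  in $M(X)$ for all $X\in\mathcal C$ is $\Pi^0_1$-hard. For the class of
  finite sets it is $\Pi^0_1$-complete, and so is the full equational
  theory.
\end{theorem}
\begin{proof}
  Given a Turing machine, let $\mathcal A$ ignore the input bits,
  simulate the machine on empty input and reject when it halts. If the
  machine does not halt, then every stream system has a solution, and
  $\mathcal E_{\mathcal A}$ is valid by Theorem~\ref{T:streams}.

  Otherwise $\mathcal A$ rejects every input after the same number $n$
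  of steps, with the same list $\rho$ of head positions. Take the
  structure of Lemma~\ref{L:streams}(2) for $I=\{i\}$. Keep only the
  points $(i,j)$ with $j\le n$ and the points $(i,\rho')$ with $\rho'$ a
  nonempty suffix of $\rho$, and let $\pt f$ fix $(i,n)$. On this finite
  structure, (\ref{E:init}) and~(\ref{E:step}) still force a violation
  of~(\ref{E:norej}). By Proposition~\ref{P:refute},
  $\mathcal E_{\mathcal A}$ fails in $M(X)$ for all sufficiently large
  $X$, finite or infinite.

  The upper bound holds because an equation can be checked effectively
  in each finite $M(X)$.
\end{proof}

\begin{corollary}\label{C:noaxioms}
  No recursively enumerable set of first-order sentences that are true
  in all $M(X)$ entails every valid trioid equation.
\end{corollary}
\begin{proof}
  The valid trioid equations would form a set that is both recursively
  enumerable and $\Pi^0_1$-hard.
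\end{proof}

Thus none of the classes of~\cite{FS15} with parallel composition, from
proto-trioids to ap-bi-Kleene algebras, is complete for multirelations.
No effective list of further sound axioms can make it so.

\section{Multirelations over Countable Sets}

We now use the requirement $\eta_i\neq0^\omega$. Every nonzero sequence
$\eta$ has the form $0^m1\eta'$, and we write $\hd\eta=m$ and
$\tl\eta=\eta'$. A solution can therefore store a number and an
arbitrary sequence at each index.

Let $P\subseteq(2^\omega\times2^\omega)^k$ be a $\Pi^0_2$ set. Call
$V\subseteq2^\omega$ \emph{good for $P$} if there is a function
$F:V\to2^\omega$ such that $(\zeta_l,F(\zeta_l))_{1\le l\le k}\in P$ for
all $\zeta_1,\dots,\zeta_k\in V$.

\begin{proposition}\label{P:good}
  From an index of $P$ one can compute a trioid equation which, for
  every infinite $X$, holds in $M(X)$ if and only if every
  $V\subseteq2^\omega$ with $|V|\le|X|$ is good for $P$. If $2^\omega$
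  is good for $P$, then the equation is valid.
\end{proposition}
\begin{proof}
  Write $P=\{\gamma\mid\forall n\,\exists m.\ T(\gamma,n,m)\}$ with $T$
  decidable. Let $\mathcal A$ reject $(\xi^l,\eta^l)_{0\le l\le k}$ if
  and only if $\xi^0,\eta^0,\dots,\eta^k$ are nonzero and
  \begin{equation*}
    \neg T\big((\xi^l,\tl\eta^l)_{1\le l\le k},\hd\xi^0,\hd\eta^0\big).
  \end{equation*}
  This condition is effectively open. We apply Theorem~\ref{T:streams}
  to $\mathcal E_{\mathcal A}$.

  Consider a stream system for which $\{\xi_i\mid i\in I\}$ is good,
  with witness $F$. Put $\eta_i=0^m1F(\xi_i)$, where $m$ satisfies
  $T((\xi_{e_li},F(\xi_{e_li}))_{1\le l\le k},\hd\xi_i,m)$, or $m=0$ if
  $\xi_i=0^\omega$. This is a solution.

  Conversely, given $V$, let $I$ be the disjoint union of $V$ and
  $V^k\times\N$. For $\zeta\in V$ put $\xi_\zeta=\zeta$ and
  $e_l\zeta=\zeta$. For $i=(\zeta_1,\dots,\zeta_k,n)$ put
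  $\xi_i=0^n1^\omega$ and $e_li=\zeta_l$. If this system has a solution,
  then $F(\zeta)=\tl\eta_\zeta$ shows that $V$ is good.
\end{proof}

The star adds a test for well-foundedness, and with it one more level of
the analytical hierarchy. We use two standard normal forms~\cite{Rogers},
with quantifiers ranging over $2^\omega$. Every $\Pi^1_2$ sentence is
effectively equivalent to one of the form
$\forall\zeta\,\exists\zeta'.\ (\zeta,\zeta')\in P$ with $P$ in
$\Pi^0_2$. Every $\Pi^1_3$ sentence is effectively equivalent to one of
the form
\begin{equation}\label{E:pi13}
  \forall\zeta\,\exists\zeta'.\ T(\zeta,\zeta')\text{ has no infinite branch},
\end{equation}
where $T(\zeta,\zeta')\subseteq\N^{<\omega}$ is a tree that is decidable
uniformly in $\zeta$ and $\zeta'$.

\begin{proposition}\label{P:pi13}
  From a sentence~(\ref{E:pi13}) one can compute an equation that is
  valid if the sentence is true, and fails in $M(X)$ for all infinite
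  $X$ if it is false.
\end{proposition}
\begin{proof}
  Fix a computable bijection $n\mapsto\sigma_n$ from $\N$ to
  $\N^{<\omega}$. Let $\mathcal A$ have arity $2$ and reject if and only
  if $\xi^0,\xi^1,\eta^0,\eta^2$ are nonzero, $\hd\eta^0>0$, and
  \begin{enumerate}
  \item[(a)] $\sigma_{\hd\xi^0}$ extends $\sigma_{\hd\xi^1}$ by one
    entry and lies in $T(\xi^2,\tl\eta^2)$;
  \item[(b)] $\tl\xi^0$, $\tl\xi^1$ and $\xi^2$ agree on their first
    $\hd\eta^0$ bits.
  \end{enumerate}
  We apply Theorem~\ref{T:streams} to $\mathcal E^\ast_{\mathcal A}$.

  Suppose that the sentence is true, and choose $F$ such that no
  $T(\zeta,F(\zeta))$ has an infinite branch. Given a stream system, put
  $\tl\eta_i=F(\xi_i)$. Let $J$ be the set of those $i$ for whose input
  $\xi^0$ and $\xi^1$ are nonzero, (a) holds, and the three sequences in
  (b) are equal. Put $\hd\eta_i=0$ for $i\in J$. For $i\notin J$, choose
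  $\hd\eta_i$ positive, and so large that (b) fails if the three
  sequences are defined and not all equal. This is a solution, and
  $J=\{i\mid\eta_i(0)=1\}$. Within $J$, the map $e_1$ preserves
  $\zeta=\tl\xi_i$ and shortens the node $\sigma_{\hd\xi_i}$ of
  $T(\zeta,F(\zeta))$ by one entry. Hence $J$ is grounded.

  Suppose that the sentence fails at $\zeta$. Let $I=\N\cup\{\infty\}$,
  $\xi_\infty=\zeta$ and $\xi_n=0^n1\zeta$. Let $e_2$ be constantly
  $\infty$. Let $e_1$ send the code of a nonempty node to that of its
  parent and fix the two other indices. Its orbits are finite. In any
  solution, $\eta_n(0)=1$ for every nonempty $\sigma_n$ in
  $T(\zeta,\tl\eta_\infty)$. This tree has an infinite branch, so the
  solution is not grounded.
\end{proof}

These lower bounds are optimal.

\begin{lemma}\label{L:upper}
  The equational theory of $M(\N)$ is in $\Pi^1_3$, and its star-free
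  part is in $\Pi^1_2$.
\end{lemma}
See Appendix~2 for a proof. We obtain the following classification.

\begin{theorem}\label{T:countable}
  Let $X$ be countably infinite.
  \begin{enumerate}
  \item The trioid equations that hold in $M(X)$ form a
    $\Pi^1_2$-complete set, and so do the star-free ones.
  \item The equational theory of $M(X)$ is $\Pi^1_3$-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For $k=1$, all countable sets are good for $P$ if and only if
  $\forall\zeta\,\exists\zeta'.\ (\zeta,\zeta')\in P$. The lower bounds
  thus follow from Propositions~\ref{P:good} and~\ref{P:pi13}, and the
  upper bounds from Lemma~\ref{L:upper}.
\end{proof}

\section{Multirelations over Arbitrary Sets}

Once $X$ is as large as the continuum, the function $F$ in
Proposition~\ref{P:good} must be defined on all of $2^\omega$. This
leads beyond second-order arithmetic. A \emph{$\Sigma^2_1$ sentence} has
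the form $\exists Y\subseteq2^\omega.\ \chi$, where $\chi$ is a sentence
of second-order arithmetic with an additional predicate $Y$ on sets of
numbers.

\begin{lemma}\label{L:normal}
  From a $\Sigma^2_1$ sentence one can compute a $\Pi^0_2$ set $P$ such
  that the sentence is true if and only if $2^\omega$ is good for $P$.
\end{lemma}
The proof is a Skolemisation and can be found in Appendix~2. Together
with Proposition~\ref{P:good} it gives our last main result.

\begin{theorem}\label{T:all}
  From a $\Sigma^2_1$ sentence one can compute a trioid equation that is
  valid if the sentence is true, and fails in $M(X)$ whenever
  $|X|\ge2^{\aleph_0}$ if it is false.
\end{theorem}

\begin{corollary}\label{C:CH}~
  \begin{enumerate}
  \item The set of valid trioid equations is not definable in
    second-order arithmetic.
  \item There is a trioid equation that is valid if and only if the
    continuum hypothesis holds. If ZFC is consistent, it neither proves
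    nor refutes the validity of this equation.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Every sentence of second-order arithmetic is $\Sigma^2_1$, so part 1
  follows from Tarski's theorem on the undefinability of truth. The
  continuum hypothesis holds if and only if $2^\omega$ has a linear
  order in which each element has countably many predecessors. This is a
  $\Sigma^2_1$ sentence. The resulting equivalence is provable in ZFC,
  so the independence theorems of G\"odel and Cohen apply.
\end{proof}

By Theorems~\ref{T:finite} and~\ref{T:countable} and
Corollary~\ref{C:CH}, the trioid theories over finite, countable and
arbitrary sets are pairwise distinct. Some trioid equations have only
infinite counterexamples, and some have only uncountable ones.

\section{Conclusion}

We have shown that the axioms of concurrent dynamic algebra, with one
addition, capture the valid modal equations, and that no effective
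axiomatisation captures all valid equations. The complexities are
summarised below.
\begin{center}
  \begin{tabular}{l|ccc}
    equations & finite sets & countable sets & arbitrary sets\\ \hline
    modal & decidable & decidable & decidable\\
    trioid or star-free & $\Pi^0_1$-complete & $\Pi^1_2$-complete & $\Sigma^2_1$-hard\\
    all & $\Pi^0_1$-complete & $\Pi^1_3$-complete & $\Sigma^2_1$-hard
  \end{tabular}
\end{center}
The middle column covers all countable sets, because a counterexample
over $X$ remains one over any superset of $X$.

The last column contains only lower bounds for general equations. The
validity of an equation can be expressed in third-order logic, but we do
not know whether the equational theory is as hard as validity in full
second-order logic. Two restrictions also remain open. Our translation
uses parallel composition throughout, so it says nothing about the
purely sequential algebras of~\cite{FS15}. It also depends on
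non-associativity, so it does not apply to the union-closed
multirelations proposed there. These two settings seem the natural
places to look for further completeness theorems.

\appendix

\section*{Appendix 1: Axioms of Concurrent Dynamic Algebras}

In an ap-bi-Kleene algebra~\cite{FS15}, $(K,+,\|,0,1_\pi)$ is a
commutative semiring with idempotent addition. The law
$(x\cdot y)\cdot z=x\cdot(y\cdot z)$ is required when one of $x$, $y$,
$z$ has the form $a(w)$. The remaining axioms are
\begin{gather*}
  1_\sigma\cdot x=x=x\cdot1_\sigma,\qquad 0\cdot x=0,\\
  x\cdot y+x\cdot z\le x\cdot(y+z),\qquad
  (x+y)\cdot z=x\cdot z+y\cdot z,\\
  a(x)\cdot x=0,\qquad a(x\cdot y)=a(x\cdot a(a(y))),\qquad
  a(x)+a(a(x))=1_\sigma,\\
  a(x)\cdot(y+z)=a(x)\cdot y+a(x)\cdot z,\qquad
  (x\|y)\cdot a(z)=(x\cdot a(z))\|(y\cdot a(z)),\\
  a(x\|y)=a(x)+a(y),\qquad a(x)\|a(y)=a(x)\cdot a(y),\\
  1_\sigma+x\cdot x^\ast\le x^\ast,\qquad
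  a(z)+x\cdot y\le y\Rightarrow x^\ast\cdot a(z)\le y.
\end{gather*}
Theorem~\ref{T:modal} adds $1_\pi\cdot0=1_\pi$.

\section*{Appendix 2: Proofs}

\begin{proof}[Proof of Lemma~\ref{L:upper}]
  It suffices to consider inequations $t\le s$. First we show that a
  counterexample can be chosen in which each variable has only countably
  many pairs. Let $(c,A)\in t\setminus s$ under some valuation. Regard
  all subterms $a(r)$ for the moment as constants with their present
  values. Terms are then isotone in their variables.

  Every pair in a term already belongs to it when the variables are
  shrunk to suitable countable subsets. This follows by induction on
  terms. A pair in a product depends on countably many pairs in the
  factors. For the same reason, the pairs of $r^\ast$ with this property
  form a pre-fixpoint of $T\mapsto1_\sigma\cup r\cdot T$.

  Choose countable subsets that retain $(c,A)$ in $t$ and, for every
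  subterm $a(r)$ of $s$ or $t$, one output of $r$ at each point where it
  has one. Proceeding from the innermost subterms outwards, each $a(r)$
  keeps its value under the new valuation. So $(c,A)$ remains in $t$ and
  outside $s$.

  Now let one real code a countable valuation and a candidate set
  $T_r\subseteq\N$ for each subterm $a(r)$. Evaluate terms with the
  subidentity on $T_r$ in place of $a(r)$. For star-free $r$, the
  relation $(e,B)\in r$ is $\Sigma^1_1$ in $e$, $B$ and the code. This
  is because the choice function in a product is coded by a real, and
  $\Sigma^1_1$ is closed under number quantifiers and existential real
  quantifiers.

  For general terms the relation is $\Sigma^1_2$. Indeed,
  $(e,B)\in r^\ast$ if and only if $(e,B)$ occurs in a countable
  well-ordered list of pairs, each of which lies in $1_\sigma$ or in
  $r\cdot T$, where $T$ is the set of earlier pairs. All pairs in such a
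  list lie in $r^\ast$ by induction. Conversely, countably many lists
  can be concatenated, so the pairs that occur in lists form a
  pre-fixpoint. Being a well-order is a $\Pi^1_1$ condition.

  Let $n=1$ in the star-free case and $n=2$ otherwise. The candidates
  are correct if and only if, for every subterm $a(r)$ and every $e$, we
  have $e\in T_r$ precisely when $r$ has no output at $e$. This is the
  conjunction of a $\Sigma^1_n$ and a $\Pi^1_n$ condition. The
  inequation holds if and only if, for all codes with correct candidates
  and all $(c,A)$, membership in $t$ implies membership in $s$. This
  statement is $\Pi^1_{n+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:normal}]
  Represent a number $n$ by the nonzero sequences with head $n$. Then
  $\chi$ becomes a first-order sentence over $2^\omega$, in the
  predicate $Y$ and finitely many effectively open relations. These
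  express being nonzero, equality, sums and products of heads, and that
  one sequence has a $1$ at the head of another.

  Skolemise this sentence, and replace $Y$ by the first bit of one more
  function. Using a computable pairing of sequences, code all these
  functions as components of a single function
  $F:2^\omega\to2^\omega$. Finally, name all nested subterms, including
  the coded argument tuples, by additional universally quantified
  variables. Their defining equations become premises, and they are
  effectively closed conditions on these variables and their values
  under $F$. The result has the form
  \begin{equation*}
    \exists F\,\forall\zeta_1,\dots,\zeta_k.\
    (\zeta_l,F(\zeta_l))_{1\le l\le k}\in P,
  \end{equation*}
  where $P$ is a boolean combination of effectively open sets. Such a
  set is $\Pi^0_2$.
\end{proof}

\end{document}
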